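\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The number of generators of an ideal-simple commutative semiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 12K10, 16Y60; Secondary 06F20, 52B20}
\keywords{Semifield, parasemifield, ideal-simple semiring, lattice-ordered abelian group, number of generators, rooted forest}

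\begin{abstract}
A commutative parasemifield that is finitely generated as a semiring is described by a rooted forest. Kala and \v S\'\i ma proved that the least number of generators lies between $l+1$ and $3l$, where $l$ is the depth of the forest, and asked whether it is $l+1$ for every forest with an edge. We show that it is $l+2$ if there are three siblings of depth $l$, and $l+1$ otherwise.

We also solve their second problem, which asks for the number of generators of a semifield (Theorem \ref{main}). This gives the exact number of generators of every finitely generated ideal-simple commutative semiring. Both results rest on a description of all generating sets by linear conditions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Simple commutative semirings form a much larger class than simple commutative rings. A field that is finitely generated as a ring is finite, and one element suffices to generate it. The tropical semiring $\Z(\max,+)$ has no proper ideals either, but it is infinite and needs two generators. More generally, every lattice-ordered abelian group (or $\ell$-group) becomes a semiring without proper ideals when the join is taken as addition and the group operation as multiplication. Background on these structures can be found in \cite{AF}, \cite{Go} and \cite{WW}. All semirings and groups in this paper are commutative.

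The finitely generated ideal-simple semirings are by now classified. El Bashir, Hurt, Jan\v ca\v r\'\i k and Kepka \cite{BHJK} showed how ideal-simple semirings are built from fields, groups and parasemifields, i.e., semirings that are groups under multiplication; finite generation was traced through this construction in \cite{KK} and \cite{JK}. Kala \cite{Ka}, using the work of Busaniche, Cabrer and Mundici \cite{BCM}, proved that an additively idempotent parasemifield that is finitely generated as a semiring is the $\ell$-group $G(F)$ of a finite rooted forest $F$. Kala and Korbel\'a\v r \cite{KKo} then showed that idempotency is automatic. The main remaining family consists of semifields $S(A,F)$, given by an embedding of $G(F)$ into a finitely generated group $A$.

The classification does not say how many generators these semirings need, and our aim is to find this number. Je\v zek and Kepka \cite{JK} had listed the one-generated ones. The general problem was taken up by Kala and \v S\'\i ma \cite{KS}. Writing $m(S)$ for the least number of semiring generators of $S$, they proved that
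$$l+1\leq m(G(F))\leq 3l$$
for a forest of depth $l\geq1$, with $2l$ in place of $3l$ for binary forests. They also found the exact value in some cases: it is $l+1$ for a path and for certain unions of paths, and it is $3$ for three or more isolated vertices. Their paper ends with two problems.

\begin{question}[\cite{KS}, Question 6.1]\label{Q1}
Let $F$ be a rooted forest of depth $l$ that does not consist of isolated vertices. Is $m(G(F))=l+1$?
\end{question}

\begin{question}[\cite{KS}, Section 6]\label{Q2}
How does $m(S(A,F))$ depend on the forest $F$ and on the embedding of $G(F)$ into $A$?
\end{question}

Theorem \ref{main} answers both. We have $m(G(F))=l+2$ if three vertices of depth $l$ are siblings (the roots count as siblings), and $m(G(F))=l+1$ in all other cases. So the answer to Question \ref{Q1} is negative, although branching above the last level costs nothing. The smallest counterexample is a root with three children. We note that a positive answer for forests with fewer than five vertices is reported in \cite[Section 6]{KS}; this tree is the only exception among them, and we check it separately in Example \ref{star}.

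For the semifields, with $A\neq G(F)$, the answer is
$$m(S(A,F))=\max\Big\{\rank (A/G(F))+m(G(F)),\ \max_v d(A/N_v)\Big\}.$$
Here $d$ is the least number of generators of a group, $v$ runs over the leaves, and $N_v$ consists of the elements of $G(F)$ that vanish along the path to $v$. The other ideal-simple semirings are then easily dealt with (Corollary \ref{all}).

\medskip

The upper bound in \cite{KS} is obtained by adding new generators for each level of the forest. We instead fix the number $m$ of generators and regard each vertex as a linear form on a lattice of exponents in $\Z^m$. Generation then amounts to an arithmetic condition along each path, together with a geometric one: the children of a vertex must define distinct facets of a convex cone. Passing to a child lowers the dimension by one. A cone of dimension three can have any number of facets, but a planar cone has at most two, and this is why only the last level matters.

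The classification theorems quoted above are used only to know that our list of semirings is complete. We also borrow three ideas. The tangents to a parabola in Lemma \ref{facets} were used for isolated vertices in \cite[Section 4]{KS}. Lemma \ref{lift} is a variant of Gasch\"utz's lemma on lifting generators \cite{Ga}. The sufficiency part of Theorem \ref{criterion} follows the usual proof of the lattice version of the Stone--Weierstrass theorem.

\medskip

Section \ref{sec:2} fixes the notation and states the known classification. In Section \ref{sec:3} we characterize the generating sets and deduce the lower bounds. Generating sets of the optimal size are constructed in Section \ref{sec:4}, which closes with applications to direct products and to generators of $\ell$-groups.

\section{Semifields and forests}\label{sec:2}

We begin with the definitions, which agree with those of \cite{KS}. We write $\N$ for the positive integers and $\N_0$ for the non-negative ones.

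A \emph{semiring} is a non-empty set with a commutative and associative addition and multiplication satisfying the distributive law. There are no constants in the signature. For a finitely generated semiring $S$, we let $m(S)\geq 1$ be the least size of a set that generates $S$ under these two operations. An \emph{ideal} is a non-empty subset closed under addition and under multiplication by elements of $S$, and $S$ is \emph{ideal-simple} if every proper ideal has just one element. A \emph{parasemifield} is a semiring that is a group under multiplication. A \emph{semifield} is a semiring with a multiplicatively absorbing element whose complement is a multiplicative group.

From now on we use the notation of $\ell$-groups: \emph{the semiring addition is written $\vee$ and the semiring multiplication is written $+$.}

A \emph{rooted forest} $F$ is a finite, possibly empty, disjoint union of finite rooted trees; we identify it with its set of vertices. Let $F^+$ be the tree obtained by joining a new vertex $o$ to all the roots. We regard $o$ as the root of $F^+$, and the words \emph{parent}, \emph{child} and \emph{leaf} always refer to $F^+$. A leaf is a vertex without children, so $o$ is a leaf just when $F$ is empty. \emph{Siblings} are distinct vertices with the same parent.

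We write $u\preceq v$ if $u$ lies on the path from $o$ to $v$. The \emph{depth} $|v|$ is the number of edges of this path, and the depth of $F$ is the largest depth of a vertex of $F^+$. Thus the roots of $F$ have depth $1$. Finally, put
$$B(v)=\{u\in F\mid u \text{ is a sibling of some } w\preceq v\}.$$

\begin{definition}[\cite{Ka}, Section 4]
For a vertex $v$ with path $o,v_1,\dots,v_k=v$, let $\pi_v:\Z^F\to\Z^k$ be the projection $g\mapsto(g_{v_1},\dots,g_{v_k})$, and order $\Z^k$ lexicographically. Then $G(F)$ is the group $\Z^F$ with the operation $\vee$ determined by
$$\pi_v(g\vee h)=\max(\pi_v(g),\pi_v(h))\qquad\text{for all } v.$$
\end{definition}

This is an $\ell$-group, and so a parasemifield. We have $g\leq h$ if and only if $\pi_v(g)\leq\pi_v(h)$ for all leaves $v$. Let $e_w$ ($w\in F$) be the standard basis of $G(F)$ and let
$$N_v=\ker\pi_v.$$
Then $N_o=G(F)$, and $e_w\in N_v$ if and only if $w\not\preceq v$. If $w$ is a child of $v$, then $N_v=N_w\oplus\Z e_w$.

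\begin{lemma}\label{order}
a) The join of a non-empty finite subset $X\subset G(F)$ is $0$ if and only if all elements of $X$ are $\leq0$ and $X$ meets $N_v$ for every leaf $v$.

b) Let $v$ be a leaf and $g\in N_v$. If $g\leq 0$, then $g_u\leq0$ for all $u\in B(v)$. If $g_u<0$ for all $u\in B(v)$, then $g\leq 0$.
\end{lemma}

\begin{proof}
a) The join is $0$ if and only if $\max\pi_v(X)=0$ for every leaf $v$.

b) For $u\in B(v)$ we have $\pi_u(g)=(0,\dots,0,g_u)$, which gives the first claim. For the second, let $w\neq v$ be a leaf. The first vertex on the path to $w$ that is not on the path to $v$ belongs to $B(v)$. Hence the first non-zero entry of $\pi_w(g)$ is negative.
\end{proof}

\begin{definition}[\cite{BHJK}, Section 12]
Let $A$ be a finitely generated group containing $G(F)$ as a subgroup. The semifield $S(A,F)$ is the set $A\cup\{\infty\}$, where $\infty$ is absorbing for both operations, $+$ on $A$ is the group operation, and for $x,y\in A$
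$$x\vee y=\begin{cases} x+(0\vee(y-x))&\text{if } y-x\in G(F),\\ \infty&\text{otherwise.}\end{cases}$$
\end{definition}

The embedding of $G(F)$ into $A$ is a part of the data. For $y,y_1,\dots,y_k\in A$, the definition and the distributive law give
\begin{equation}\label{join}
y=\bigvee_j y_j\quad\Longleftrightarrow\quad y_j-y\in G(F)\text{ for all $j$, and }\bigvee_j(y_j-y)=0 .
\end{equation}

We can now state the classification. It combines results of \cite{BHJK}, \cite{KK} and \cite{JK} with \cite[Theorem 4.1]{Ka} and \cite[Theorem 4.5]{KKo}; see \cite[Sections 2 and 3]{KS} for an account.

\begin{theorem}\label{known}
A parasemifield that is finitely generated as a semiring is isomorphic to some $G(F)$. A finitely generated ideal-simple semiring with at least three elements is isomorphic to one of the following, where $F$ is a rooted forest and $A$ is a finitely generated group:
\begin{enumerate}
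\item a finite field, or a ring of prime order with zero multiplication;
\item $G(F)$;
\item $G(F)\cup\{-\infty\}$, where $-\infty$ is neutral for $\vee$ and absorbing for $+$;
\item $A\cup\{\infty\}$, where $\infty$ is absorbing for $+$ and $x\vee y=\infty$ for all $x,y$;
\item $S(A,F)$.
\end{enumerate}
\end{theorem}

\section{A criterion for generation}\label{sec:3}

We treat parasemifields and semifields together. Fix a rooted forest $F$ of depth $l$ and a finitely generated group $A$ containing $G=G(F)$, and let $r=\rank(A/G)$.

A tuple $x_1,\dots,x_m\in A$ with $m\geq1$ is the same thing as a group homomorphism
$$\varphi:\Z^m\to A,\qquad \varphi(a)=a_1x_1+\dots+a_mx_m .$$
By distributivity, the subsemiring of $S(A,F)$ generated by the tuple consists of the finite non-empty joins of elements $\varphi(a)$ with $0\neq a\in\N_0^m$. We say that $\varphi$ \emph{covers} $A$ if this subsemiring contains $A$. When $A=G$, this means that the tuple generates the semiring $G$. A covering $\varphi$ need not be surjective.

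\begin{theorem}\label{criterion}
A homomorphism $\varphi:\Z^m\to A$ covers $A$ if and only if the following hold for every leaf $v$:

(i) $\varphi(\Z^m)+N_v=A$;

(ii) there is $a\in\N^m$ such that $\varphi(a)\in N_v$ and $\varphi(a)_u<0$ for all $u\in B(v)$.
\end{theorem}

\begin{proof}
Assume that $\varphi$ covers $A$ and fix a leaf $v$. By \eqref{join} and Lemma \ref{order} a), for each $y\in A$ there is $b\in\N_0^m$ such that
$$\varphi(b)-y\in N_v\qquad\text{and}\qquad\varphi(b)-y\leq0 .$$
This proves (i). To get (ii), let $\mathbf 1=(1,\dots,1)$ and $h=-\sum_{u\in B(v)}e_u\in N_v$, and take $y=h-\varphi(\mathbf 1)$. Then $a=b+\mathbf 1$ lies in $\N^m$, and $\varphi(a)-h$ is an element of $N_v$ that is $\leq0$. So $\varphi(a)\in N_v$, and Lemma \ref{order} b) gives $\varphi(a)_u\leq -1$ for $u\in B(v)$.

Conversely, assume (i) and (ii) and let $y\in A$. For a leaf $v$, choose $b\in\Z^m$ with $\varphi(b)-y\in N_v$ and take $a$ as in (ii). If $k$ is large, then $b+ka\in\N^m$, and the element $\varphi(b+ka)-y$ of $N_v$ has negative coordinates at all $u\in B(v)$. Put $y_v=\varphi(b+ka)$. By Lemma \ref{order} b) we have $y_v-y\leq0$. Now Lemma \ref{order} a) and \eqref{join} show that $y$ is the join of the elements $y_v$ over all leaves $v$.
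\end{proof}

Given $\varphi$ and $v\in F^+$, we put
$$L_v=\varphi^{-1}(N_v)\subset\Z^m.$$
If $\varphi(\Z^m)+N_v=A$, then $\Z^m/L_v\simeq A/N_v$. The latter group has rank $r+|v|$, and so
\begin{equation}\label{rank}
\rank L_v=m-r-|v| .
\end{equation}
Since $N_v\subset N_u$ for $u\preceq v$, condition (i) for the leaves implies the same condition for all vertices.

\begin{definition}
Let $\kappa(F)=l+2$ if some vertex of $F^+$ of depth $l-1$ has at least three children, and let $\kappa(F)=l+1$ otherwise.
\end{definition}

\begin{proposition}\label{lower}
If $\varphi:\Z^m\to A$ covers $A$, then $m\geq r+\kappa(F)$, and $m\geq d(A/N_v)$ for every leaf $v$.
\end{proposition}

\begin{proof}
The second inequality follows from condition (i). If $v$ is a leaf of depth $l$, then $L_v\neq0$ by (ii), and so $m\geq r+l+1$ by \eqref{rank}.

Suppose now that a vertex $v$ of depth $l-1$ has distinct children $w_1,w_2,w_3$. They are leaves; let $a^{(i)}\in L_{w_i}\subset L_v$ be the vectors given by (ii). The matrix with entries $c_{ij}=\varphi(a^{(i)})_{w_j}$ has zero diagonal, and its other entries are negative. Its determinant is therefore
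$$c_{12}c_{23}c_{31}+c_{13}c_{21}c_{32}<0 .$$
Hence $a^{(1)},a^{(2)},a^{(3)}$ are linearly independent, and \eqref{rank} gives $m-r-(l-1)\geq3$.
\end{proof}

\begin{example}\label{star}
Let $F$ be a root with three children, so that $l=2$, and write the elements of $G(F)=\Z^4$ with the root coordinate first. Take any set of semiring generators. The element $(0,0,-1,-1)$ is a join of sums of generators. One of these sums must agree with it in the first two coordinates, and this sum then has the sign pattern $(0,0,-,-)$. In the same way there are sums with sign patterns $(0,-,0,-)$ and $(0,-,-,0)$. These three vectors are linearly independent, and some generator has a non-zero root coordinate. So the generators span $\mathbb Q^4$, and there are at least $4>l+1$ of them.
\end{example}

\section{The number of generators}\label{sec:4}

We keep the notation of Section \ref{sec:3} and show that the bounds of Proposition \ref{lower} are attained.

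\begin{theorem}\label{main}
Let $F$ be a rooted forest, $A$ a finitely generated group containing $G(F)$, and $r=\rank(A/G(F))$. The least $m$ for which some homomorphism $\Z^m\to A$ covers $A$ is
$$\mu(A,F)=\max\Big\{r+\kappa(F),\ \max_{v\text{ a leaf}}d(A/N_v)\Big\}.$$
Consequently:

a) $m(G(F))=\kappa(F)$.

b) If $A\neq G(F)$, then $m(S(A,F))=\mu(A,F)$.
\end{theorem}

The homomorphism will be built one vertex at a time. The first of the following three lemmas provides condition (ii) of Theorem \ref{criterion} in a form that survives small perturbations. The other two use this freedom to obtain condition (i). By a \emph{cone} we mean a subset of a real vector space that is closed under multiplication by positive scalars.

\begin{lemma}\label{facets}
Let $C$ be a non-empty open cone in a real vector space $V$ of finite dimension $k$, and let $c\in\N$. Assume that $k\geq3$, or that $k=2$ and $c\leq 2$. Then there are non-empty open cones $U_1,\dots,U_c\subset V^*$ with the following property: for any $f_1\in U_1,\dots,f_c\in U_c$ and any $i$, there is $a\in C$ such that $f_i(a)=0$ and $f_j(a)<0$ for all $j\neq i$.
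\end{lemma}

\begin{proof}
Choose coordinates $t_1,\dots,t_k$ on $V$ with $(1,0,\dots,0)\in C$, and let $\varepsilon>0$ be small. If $k\geq3$, put
$$a^{(i)}=(1,\varepsilon i,\varepsilon^2i^2,0,\dots,0),\qquad h_i=-\varepsilon^2i^2\,t_1+2\varepsilon i\,t_2-t_3,$$
so that $h_j(a^{(i)})=-\varepsilon^2(i-j)^2$. If $k=2$, put $a^{(i)}=(1,(-1)^i\varepsilon)$ and $h_i=-\varepsilon t_1+(-1)^it_2$. In both cases $a^{(i)}\in C$, $h_i\neq0$, $h_i(a^{(i)})=0$, and $h_j(a^{(i)})<0$ for $j\neq i$.

Choose $b^{(i)}\in V$ with $h_i(b^{(i)})=1$. For $f_i$ near $h_i$, the point
$$a^{(i)}-\frac{f_i(a^{(i)})}{f_i(b^{(i)})}\,b^{(i)}$$
lies in the kernel of $f_i$, and it tends to $a^{(i)}$ as $f_i\to h_i$. Hence the required property holds when each $f_i$ ranges over a small open neighbourhood of $h_i$. The property is not affected by multiplying the individual forms by positive scalars, so we can let $U_i$ be the set of all positive multiples of elements of this neighbourhood.
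\end{proof}

An element of a free abelian group $M$ of finite rank is \emph{primitive} if it does not lie in $pM$ for any prime $p$.

\begin{lemma}\label{primitive}
Let $M$ be a free abelian group of finite rank $k\geq2$ and $U\subset M\otimes\R$ a non-empty open cone. Let $n\in\N$ and $f\in M$ be such that $f\notin pM$ for all primes $p\mid n$. Then $f+nM$ contains a primitive element that lies in $U$.
\end{lemma}

\begin{proof}
The cone $U$ contains a primitive element of $M$. Extend it to a basis in which it comes first, and write $f=(s_1,\dots,s_k)$. After adding $n$ to $s_2$ if necessary, we have $s_2\neq0$. Let $q=\gcd(s_2,\dots,s_k)$.

By the Chinese remainder theorem, there are arbitrarily large $t\in\N$ such that $s_1+nt\equiv1\pmod p$ for every prime $p$ that divides $q$ but not $n$. A prime dividing both $q$ and $n$ does not divide $s_1$ by assumption, and so it does not divide $s_1+nt$ either. Thus $(s_1+nt,s_2,\dots,s_k)$ is primitive, and for large $t$ it lies in $U$.
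\end{proof}

By a \emph{modification of $\varphi$ at $w\in F$} we mean a homomorphism of the form
$$\varphi'(a)=\varphi(a)+\lambda(a)e_w,\qquad\lambda\in\Hom(\Z^m,\Z).$$
If $w\not\preceq v$, then $e_w\in N_v$, and so $\varphi$ and $\varphi'$ induce the same map $\Z^m\to A/N_v$. In particular, they define the same lattice $L_v$.

\begin{lemma}\label{lift}
Let $w$ be a child of $v$ and let $\varphi:\Z^m\to A$ satisfy $\varphi(\Z^m)+N_v=A$. Assume that $\rank L_v\geq2$ and $d(A/N_w)\leq m$, and let $U\subset\Hom(L_v,\R)$ be a non-empty open cone. Then there is a modification $\varphi'$ of $\varphi$ at $w$ such that $\varphi'(\Z^m)+N_w=A$ and the form $a\mapsto\varphi'(a)_w$ on $L_v$ belongs to $U$.
\end{lemma}

\begin{proof}
Put $L=L_v$ and $M=\Hom(L,\Z)$, and define $f\in M$ by $f(a)=\varphi(a)_w$. The modification given by $\lambda$ replaces $f$ by $f+\lambda|_L$. If this form is primitive, then it maps $L$ onto $\Z$. In that case $\varphi'(L)+N_w=N_v$, and so $\varphi'(\Z^m)+N_w=A$. It therefore suffices to find $\lambda$ such that $f+\lambda|_L$ is primitive and lies in $U$.

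We claim that for every prime $p$ there is $\lambda_p$ with $f+\lambda_p|_L\notin pM$. Suppose not. Taking $\lambda=0$ gives $f\in pM$. Hence $\lambda|_L\in pM$ for all $\lambda$, which means that $L\subset p\Z^m$. Consider the homomorphism
$$\Z^m\oplus\Z\to A/N_w,\qquad(a,t)\mapsto\varphi(a)+te_w+N_w .$$
It is surjective because $N_v=N_w\oplus\Z e_w$. Its kernel is $\{(a,-f(a))\mid a\in L\}$, which is contained in $p\Z^{m+1}$. So $A/N_w$ maps onto $(\Z/p\Z)^{m+1}$, contrary to $d(A/N_w)\leq m$. This proves the claim.

By the elementary divisor theorem, there is $n\in\N$ such that every element of $nM$ extends to a homomorphism $\Z^m\to\Z$. Choose $\lambda_0\in\Hom(\Z^m,\Z)$ congruent to $\lambda_p$ modulo $p$ for each prime $p\mid n$. Lemma \ref{primitive} applies to $f+\lambda_0|_L$ and gives $g\in M$ such that $f+\lambda_0|_L+ng$ is primitive and lies in $U$. We take for $\lambda$ the sum of $\lambda_0$ and an extension of $ng$.
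\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=\mu(A,F)$. By Proposition \ref{lower}, the first assertion will follow once we construct $\varphi:\Z^m\to A$ that covers $A$. Note that $d(A/N_v)\leq m$ for all $v\in F^+$, since $A/N_v$ is a quotient of $A/N_z$ for any leaf $z\succeq v$.

Given $\varphi$, let $V_v\subset\R^m$ be the real span of $L_v$. For $u\in F$, let $f_u$ be the linear form on $V_o$ that extends the map $a\mapsto\varphi(a)_u$ on $L_o$. Put
$$C_v=\{a\in V_v\mid a_1,\dots,a_m>0\text{ and } f_u(a)<0\text{ for all }u\in B(v)\}.$$
This is an open cone in $V_v$. Call $v$ \emph{settled} if $\varphi(\Z^m)+N_v=A$ and $C_v\neq\emptyset$. A non-empty open cone in $V_v$ contains a point of $L_v$, and so a settled leaf satisfies both conditions of Theorem \ref{criterion}. We shall settle all the vertices.

\medskip

{\it 1. The vertex $o$}

As $d(A/G)\leq m$, there is $\varphi$ with $\varphi(\Z^m)+G=A$. By \eqref{rank}, the lattice $L_o$ has rank $m-r\geq1$, and so it contains a positive multiple of some primitive vector $b\in\Z^m$. Compose $\varphi$ with an automorphism of $\Z^m$ that sends $\mathbf 1$ to $b$. Then $\mathbf 1\in C_o$, and $o$ is settled.

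\medskip

{\it 2. The children of a settled vertex}

Let $v$ be settled, with children $w_1,\dots,w_c$, $c\geq1$. Then $|v|\leq l-1$, and by \eqref{rank}
$$\dim V_v=m-r-|v|\geq\kappa(F)-|v|\geq2 .$$
If $c\geq3$, then either $|v|\leq l-2$, or $|v|=l-1$ and $\kappa(F)=l+2$. In both cases $\dim V_v\geq3$. So Lemma \ref{facets} applies to $C_v$ and gives open cones $U_1,\dots,U_c\subset V_v^*$.

For $i=1,\dots,c$ in turn, modify $\varphi$ at $w_i$ by Lemma \ref{lift}, so that
$$\varphi(\Z^m)+N_{w_i}=A\qquad\text{and}\qquad f_{w_i}|_{V_v}\in U_i .$$
A modification at $w_i$ changes neither the forms $f_u$ with $u\neq w_i$ nor the maps $\Z^m\to A/N_z$ with $w_i\not\preceq z$. Hence it preserves $L_v$, $C_v$ and what has been arranged for the other children of $v$.

The lattice $L_{w_i}$ is the kernel of the integral form $f_{w_i}$ on $L_v$, and so $V_{w_i}$ is its kernel on $V_v$. Since $B(w_i)=B(v)\cup\{w_j\mid j\neq i\}$, we have
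$$C_{w_i}=\{a\in C_v\mid f_{w_i}(a)=0\text{ and }f_{w_j}(a)<0\text{ for all }j\neq i\}.$$
This set is non-empty by the choice of $U_1,\dots,U_c$. Thus all the children of $v$ are settled.

\medskip

{\it 3. The whole forest}

Apply Step 2 once to each vertex $v$ that is not a leaf, in order of non-decreasing depth. When $v$ is treated, a vertex $z$ settled in an earlier step has depth at most $|v|+1$ and is not a child of $v$. So no child of $v$ lies on the path to $z$, and therefore none lies in $B(z)$. It follows that $z$ remains settled. At the end all the leaves are settled, and $\varphi$ covers $A$ by Theorem \ref{criterion}.

\medskip

{\it 4. Parts a) and b)}

If $A=G$, then $r=0$ and $d(A/N_v)=|v|\leq l$. Hence $\mu(G,F)=\kappa(F)$, which is a). If $A\neq G$, then $\infty=0\vee x$ for any $x\in A\setminus G$, so a tuple that covers $A$ generates $S(A,F)$. Conversely, $\infty$ is absorbing for both operations, so the members of a generating set that lie in $A$ already cover $A$. This proves b).
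\end{proof}

\begin{example}
The number of generators of $S(A,F)$ is not determined by $F$ and the pair of groups $G(F)\subset A$. Let $F$ consist of two isolated vertices $1,2$, so that $\kappa(F)=2$, $N_1=\Z e_2$ and $N_2=\Z e_1$. Let $A=\Z\oplus\Z\oplus\Z/2\Z$ and $e_1=(1,0,0)$. The choices $e_2=(0,2,0)$ and $e_2=(1,2,0)$ give the same subgroup of $A$, with $r=0$. For the first choice $A/N_1\simeq\Z\oplus(\Z/2\Z)^2$, and $m(S(A,F))=3$. For the second $A/N_1\simeq A/N_2\simeq\Z\oplus\Z/2\Z$, and $m(S(A,F))=2$.
\end{example}

We can now go through the whole classification.

\begin{corollary}\label{all}
In the five cases of Theorem \ref{known}, the least number of generators is, respectively:
\begin{enumerate}
\item $1$;
\item $\kappa(F)$;
\item $\kappa(F)+1$;
\item $\max\{\rank A+1,\,d(A)\}$;
\item $\kappa(F)+1$ if $A=G(F)$, and $\mu(A,F)$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
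In case (1), take a generator of the multiplicative group of the field, or of the additive group of the ring. Case (2), and case (5) with $A\neq G(F)$, are in Theorem \ref{main}.

In case (3), and in case (5) with $A=G(F)$, the semiring consists of the subsemiring $G(F)$ and one further element. This element must belong to every generating set. Adjoining it to a subsemiring of $G(F)$ gives a subsemiring, and so the other generators must generate $G(F)$.

In case (4) we have $\infty=x\vee x$, and $\infty$ is of no use in generating elements of $A$. So we need the least number of generators of $A$ as a semigroup. A tuple generates $A$ as a semigroup if and only if it covers $A$ with respect to the empty forest, and $\mu(A,\emptyset)=\max\{\rank A+1,d(A)\}$.
\end{proof}

Kala and \v S\'\i ma showed that a direct power of $G(F)$ needs at most two more generators than $G(F)$ itself \cite[Section 5]{KS}. In fact, it usually needs no more at all.

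\begin{corollary}
Let $P_1,\dots,P_n$ be parasemifields, finitely generated as semirings, and assume that $m(P_i)\geq3$ for some $i$. Then $m(P_1\times\dots\times P_n)=\max_i m(P_i)$.
\end{corollary}

\begin{proof}
Each $P_i$ is a quotient of the product, which gives one inequality. For the other, write $P_i=G(F_i)$. The product is $G(F)$ for the disjoint union $F$ of the forests $F_i$; let $l$ be its depth. If $l=1$, then $\kappa(F)\leq3$. If $l\geq2$, then each vertex of depth $l-1$ lies in some $F_i$ together with its children, and so $\kappa(F)=\kappa(F_i)$ for a suitable $F_i$ of depth $l$.
\end{proof}

Finally, allowing inverses always saves exactly one generator.

\begin{corollary}
Let $F$ be a non-empty rooted forest. The least number of generators of $G(F)$ as an $\ell$-group is $\kappa(F)-1$.
\end{corollary}

\begin{proof}
For the lower bound we use the standard common denominator argument. Let $g_1,\dots,g_k$ generate $G=G(F)$ as an $\ell$-group, and let $T$ be the subsemiring they generate. The subgroup $T-T$ contains every $g_i$, and it is closed under joins because
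$$(a-b)\vee(c-d)=\big((a+d)\vee(c+b)\big)-(b+d).$$
Hence $T-T=G$. Write the members of a finite set of semiring generators of $G$ as $t_j-t$, with $t_j\in T$ and a common $t\in T$. Then $g_1,\dots,g_k,-t$ generate $G$ as a semiring, and so $k+1\geq\kappa(F)$.

For the upper bound, let $m=\kappa(F)-1$. We choose the coordinates $f_w:\Z^m\to\Z$ of a homomorphism $\varphi:\Z^m\to G$ in order of depth, so that the children of each vertex $z$ restrict to distinct primitive forms on $L_z$. This is possible for the following reason. The lattice $L_z$ is a direct summand of $\Z^m$ of rank $m-|z|$, so all its integral forms extend to $\Z^m$. If $z$ has a child, this rank is at least $1$, and there are at least two primitive forms. If $z$ has three or more children, the rank is at least $2$, and there are infinitely many. By induction on the depth, primitivity gives $\varphi(\Z^m)+N_v=G$ for all $v$.

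Let $H$ be the $\ell$-subgroup generated by $\varphi(\Z^m)$ and let $v$ be a leaf. Take $u\in B(v)$, with parent $z$ and sibling $w\preceq v$. Distinct primitive forms are not positive multiples of each other, so there is $a\in L_z$ with $f_w(a)>0>f_u(a)$. The element $\varphi(a)\wedge0$ of $H$ is $\leq0$, lies in $N_v$, and has a negative coordinate at $u$. Let $h^{(v)}\in H\cap N_v$ be the sum of these elements over $u\in B(v)$. By Lemma \ref{order} b), all its coordinates in $B(v)$ are negative.

Now let $y\in G$, and for each leaf $v$ choose $b^{(v)}\in\Z^m$ with $\varphi(b^{(v)})-y\in N_v$. For large $k$, Lemma \ref{order} gives $y=\bigvee_v\big(\varphi(b^{(v)})+kh^{(v)}\big)\in H$. Thus $H=G$.
\end{proof}

\end{document}
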